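\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\DeclareMathOperator{\sym}{Sym}

\def\tm#1{\item[{\rm (#1)}]}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname. }
\def\@biblabel#1{#1.}
\makeatother

\title[DSRGs and mixed graphs of bounded defect]{Directed strongly regular graphs and mixed graphs of diameter two with bounded defect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\newtheorem*{ques}{Question}

\theoremstyle{definition}
\newtheorem*{rem1}{Remark~1}
\newtheorem*{rem2}{Remark~2}

\begin{document}

\begin{abstract}
The Moore bound for mixed graphs of diameter two is attained precisely by the directed strongly regular graphs with $\lambda=0$ and $\mu=1$. In this paper, we prove that this bound is always sharp up to an additive constant depending only on the undirected degree. We also find the optimal constant, for most parameters, in the class of graphs containing a spanning line digraph of almost full degree.
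\end{abstract}

\maketitle

\section{Introduction}

A \emph{directed strongly regular graph} (\emph{DSRG} for short) with parameters $(v,k,t,\lambda,\mu)$ is a digraph on $v$ vertices whose adjacency matrix $A$ satisfies
$$AJ=JA=kJ~\text{and}~A^2=tI+\lambda A+\mu(J-I-A).$$
The notion is due to Duval~\cite{Duv}, and tables of feasible parameters are maintained in~\cite{BH}. Recently, Muzychuk and Ryabov~\cite{MR} obtained from Tatra association schemes a family of DSRGs with $\lambda=\mu-1$ in which $\mu$ grows with the number of vertices. The present paper deals with the smallest case $\mu=1$ of the equation $\lambda=\mu-1$. This case is older than the notion of a DSRG, because it is the equality case in the degree/diameter problem for mixed graphs (see the survey~\cite{MS}).

A \emph{mixed graph} is a digraph in which every pair of opposite arcs is regarded as an undirected \emph{edge}. The remaining arcs are said to be \emph{one-way}. An \emph{$(r,z)$-graph} is a mixed graph in which every vertex lies on at most $r$ edges and has at most $z$ outgoing one-way arcs. It is \emph{totally regular} if every vertex lies on exactly $r$ edges and has exactly $z$ outgoing and $z$ incoming one-way arcs. Let $N(r,z)$ be the largest order of an $(r,z)$-graph of diameter at most~$2$. Counting walks from a vertex gives the \emph{mixed Moore bound}
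$$N(r,z)\leq M(r,z)=(r+z)^2+z+1.$$
The \emph{defect} of such a graph of order $v$ is the number $M(r,z)-v$. The graphs of defect~$0$ are called \emph{mixed Moore graphs}. They are exactly the DSRGs with parameters $(M(r,z),r+z,r,0,1)$.

The study of mixed Moore graphs was started by Bos\'ak~\cite{Bos} in 1979. If $r=1$, then the bound is attained for every $z$ by the Kautz digraph, i.e. by the line digraph of a complete digraph. For $r\geq 2$ and $z\geq 1$, the only pairs known to be realized are $(r,z)=(3,1)$ and $(3,7)$, see~\cite{Bos,Jor2}. Nonexistence results can be found in~\cite{Er,LMF}, and graphs of small defect were studied in~\cite{LM,TE}. Large mixed graphs of diameter~$2$ were constructed from biaffine planes in~\cite{ABMZ}, and it was proved in~\cite{Si} that the bound can be approached asymptotically by Cayley graphs. However, for a fixed $r\geq 2$, the defect in all the constructions known to us grows at least linearly with~$z$. For example, the Kautz digraph of outdegree $z+1$, viewed as an $(r,z)$-graph, has defect $(r-1)(2z+r+1)$, and the DSRGs with parameters $(k^2-1,k,2,1,1)$ from~\cite{Jor1} have defect $z+2$. Our main result shows that the defect need not grow with $z$ at all.

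\begin{theo}\label{main1}
Let $r\geq 1$ and $z\geq 40r+480$. Then there exists a totally regular $(r,z)$-graph of diameter~$2$ whose defect is
\begin{enumerate}
\tm{1} equal to $(r-1)^2$ if $r\geq 9$, and $r$ is odd or $z$ is even;

\tm{2} equal to $r^2+1$ if $r\geq 9$, $r$ is even, and $z$ is odd;

\tm{3} at most $90$ if $r\leq 8$.
\end{enumerate}
\end{theo}

This solves the degree/diameter problem for mixed graphs of diameter~$2$ and any fixed undirected degree up to an additive constant.

\begin{corl}\label{maincorl}
There is an absolute constant $C$ such that
$$M(r,z)-Cr^2\leq N(r,z)\leq M(r,z)$$
for all positive integers $r$ and $z$.
\end{corl}

\begin{rem1}
The error term cannot be dropped for any $r\geq 2$. Indeed, by~\cite{Bos}, a mixed Moore graph with $r,z\geq 1$ can exist only if $r=(c^2+3)/4$ for an odd positive integer $c$ dividing $(4z-3)(4z+5)$. If $c\geq 3$, then the divisibility fails whenever $c$ divides $4z+1$.
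\end{rem1}

For odd $r$, the defect $(r-1)^2$ is also attained by highly symmetric graphs, starting from $z=2r-2$.

\begin{theo}\label{main2}
Let $r\geq 3$ be odd and $z$ a positive integer such that $2r-1$ divides $z+1$. Then there exists a vertex-transitive totally regular $(r,z)$-graph of diameter~$2$ and order
$$(z+1)(z+2r)=M(r,z)-(r-1)^2.$$
\end{theo}

In particular, there are infinitely many vertex-transitive mixed graphs of diameter~$2$ and defect~$4$. The first three of them have $r=3$, $z=4,9,14$, and orders $50$, $150$, $300$.

The graphs from Theorems~\ref{main1} and~\ref{main2} are obtained by adding at most $r+8$ outgoing arcs at every vertex of a line digraph. The last result shows that no construction of this kind has a defect smaller than $(r-1)^2$ when $z$ is large.

\begin{theo}\label{main3}
Given integers $r\geq 2$ and $c\geq 0$, the following holds for all sufficiently large~$z$. Let $\Gamma$ be an $(r,z)$-graph of diameter~$2$ having a spanning subdigraph which is the line digraph of a digraph of minimum outdegree at least $r+z-c$. Then the defect of $\Gamma$ is at least $(r-1)^2$.
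\end{theo}

We do not settle the exact problem: it remains open whether there are infinitely many mixed Moore graphs with $r\geq 2$. Theorem~\ref{main3} shows that, for a fixed $r\geq 2$, such a family cannot be built by adding a bounded number of arcs at every vertex of a line digraph.

Two ingredients of our construction are classical. The use of line digraphs in the degree/diameter problem goes back to the Kautz digraphs and to~\cite{FYA}. A pair of complementary graphs on a small set, such as the pentagon and the pentagram, occurs in Robertson's description of the Hoffman--Singleton graph and in the graphs from~\cite{MMS}. Here we let one member of such a pair move the tail of an arc while the other one moves its head.

The paper is organized as follows. Section~$2$ collects two elementary lemmas on mixed graphs and regular relations. In Section~$3$, we introduce complementary systems, associate a mixed graph with each of them, and construct two families of such systems. Theorems~\ref{main1} and~\ref{main2} are proved in Section~$4$, and Theorem~\ref{main3} in Section~$5$.

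\vspace{5mm}

\noindent \textbf{Notation.}

\vspace{2mm}

\noindent All digraphs are finite and have no loops or multiple arcs. The \emph{line digraph} of a digraph with arc set $V$ has vertex set $V$ and arcs $(x,y)\rightarrow (y,w)$, where $(x,y),(y,w)\in V$.

\vspace{2mm}

\noindent We write $1_\Omega$ for the diagonal of $\Omega^2$. If $s\subseteq \Omega^2$ and $x\in \Omega$, then $s^*=\{(y,x):~(x,y)\in s\}$ and $xs=\{y\in\Omega:~(x,y)\in s\}$. A symmetric irreflexive relation is identified with a graph.

\vspace{2mm}

\noindent The letters $I$ and $J$ stand for the identity matrix and the all-one matrix.

\section{Preliminaries}

\subsection{Mixed graphs}
Throughout the paper, $k=r+z$. In this notation,
\begin{equation}\label{moore}
M(r,z)=k^2+k-(r-1).
\end{equation}
The defect measures the failure of the equation defining a DSRG in the following sense.

\begin{lemm}\label{repeat}
Let $\Gamma$ be an $(r,z)$-graph of diameter at most~$2$ and defect $\delta$ in which every vertex has outdegree~$k$, and let $A$ be its adjacency matrix. Then
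$$A^2+A=J+(r-1)I+R,$$
where $R$ is a nonnegative integer matrix with zero diagonal and all row sums equal to~$\delta$.
\end{lemm}

\begin{proof}
Every vertex lies on exactly $r$ edges, so the diagonal entries of $A^2+A$ are equal to~$r$. The other entries are positive because the diameter is at most~$2$. All row sums of $A^2+A$ are equal to $k^2+k$, and the lemma follows from Eq.~\eqref{moore}.
\end{proof}

\subsection{Regular relations}
Let $0\leq u\leq p$. An irreflexive relation $s\subseteq \Omega^2$ is said to be \emph{$(p,u)$-regular} if
\begin{enumerate}
\tm{1} $|xs|=|xs^*|=p$ for every $x\in \Omega$;

\tm{2} the graph $s\cap s^*$ is $u$-regular;

\tm{3} the graph $s\cap s^*$ has a perfect matching whenever $u$ is odd.
\end{enumerate}
Below, a permutation $g\in\sym(\Omega)$ is identified with the relation $\{(x,x^g):~x\in\Omega\}$.

\begin{lemm}\label{decomp}
Every $(p,u)$-regular relation $s$ is a disjoint union of permutations $g_1,\ldots,g_p$ such that $g_{u+1-i}=g_i^{-1}$ for $i\leq u$ and $g_i\subseteq s\setminus s^*$ for $i>u$.
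\end{lemm}

\begin{proof}
By K\"onig's theorem, a relation whose indegrees and outdegrees are all equal to $j$ is a disjoint union of $j$ permutations. Applying this to $s\setminus s^*$, we obtain $g_{u+1},\ldots,g_p$. If $u$ is odd, then let $g_{(u+1)/2}$ be a perfect matching of $s\cap s^*$ and remove it. The remaining part of $s\cap s^*$ is a regular graph of even degree $2j$, where $j=\lfloor u/2\rfloor$, and hence it has an Eulerian orientation. This orientation is a disjoint union of permutations $g_1,\ldots,g_j$. It remains to put $g_{u+1-i}=g_i^{-1}$ for $i\leq j$.
\end{proof}

\section{Complementary systems}

\subsection{Construction}
Let $a$ and $b$ be disjoint $(p,u)$-regular relations on a set $\Omega$ such that $a\cup b$ is symmetric. Put
$$V=\Omega^2\setminus (1_\Omega\cup a\cup b).$$
Then $V^*=V$. A relation $\pi$ on a subset $W$ of $V$ is called a \emph{lift} on $W$ if the following conditions hold for every $\alpha=(x,y)\in W$:
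\begin{enumerate}
\tm{L1} the projection to the second coordinate is a bijection from $\alpha\pi$ onto $ya$;

\tm{L2} the projection to the first coordinate is a bijection from $\alpha\pi^*$ onto $xb^*$;

\tm{L3} $|\alpha\pi\cap \alpha\pi^*|=u$.
\end{enumerate}
Conditions~(L1) and~(L2) imply that
\begin{equation}\label{liftarc}
((x,y),(x^\prime,y^\prime))\in \pi~\Rightarrow~(x,x^\prime)\in b~\text{and}~(y,y^\prime)\in a.
\end{equation}
If $V$ is partitioned into subsets, each of which carries a lift, then the union of these lifts is a lift on~$V$.

The tuple $\mathcal{S}=(\Omega,a,b,\pi)$, where $\pi$ is a lift on $V$, is called a \emph{complementary $(p,u)$-system}, or just a \emph{$(p,u)$-system}, of \emph{order} $|\Omega|$. The set $V$ is allowed to be empty.

Let $\Gamma(\mathcal{S})$ be the digraph with vertex set $V$ whose arcs are the pairs from $\pi$ and the \emph{shift arcs}
$$(x,y)\rightarrow (y,w),~\text{where}~(x,y),(y,w)\in V.$$
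So $\Gamma(\mathcal{S})$ is obtained by adding $\pi$ to the line digraph of $(\Omega,V)$.

\begin{prop}\label{graph}
Let $\mathcal{S}$ be a $(p,u)$-system of order $m\geq 2p+2$. Then $\Gamma(\mathcal{S})$ is a totally regular $(r,z)$-graph of diameter at most~$2$ and defect $p(p+1)-u$, where
$$r=u+1~\text{and}~z=m-p-u-2.$$
\end{prop}

\begin{proof}
Since $V$ and $a$ are irreflexive, there are no loops. Let $\alpha=(x,y)$ and $\beta=(x^\prime,y^\prime)$ be such that $(\alpha,\beta)\in\pi$. If $\alpha\rightarrow\beta$ is a shift arc, then $x^\prime=y$ and hence $(x,y)\in b$ by Eq.~\eqref{liftarc}. If $\beta\rightarrow\alpha$ is a shift arc, then $y^\prime=x$ and hence $(y,x)\in a$. Both conclusions are impossible because $(x,y),(y,x)\in V$. Thus, an arc from $\pi$ is neither equal nor opposite to a shift arc.

Every vertex has $m-2p-1$ outgoing and as many incoming shift arcs. It also has $p$ outgoing and $p$ incoming arcs from $\pi$. So all indegrees and outdegrees are equal to $k=m-p-1$. The only edge at $(x,y)$ formed by shift arcs joins it to $(y,x)$, and exactly $u$ edges at $(x,y)$ are formed by arcs from $\pi$ due to~(L3). Therefore $\Gamma(\mathcal{S})$ is a totally regular $(r,z)$-graph with $r=u+1$ and $z=k-r=m-p-u-2$.

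Now let $\alpha=(x,y)$ and $\beta=(x^\prime,y^\prime)$ be arbitrary vertices. The pair $(y,x^\prime)$ lies in one of the sets $1_\Omega$, $V$, $a$, $b$. In each case, there is a walk of length at most~$2$ from $\alpha$ to $\beta$.
\begin{enumerate}
\tm{1} If $y=x^\prime$, then $\alpha\rightarrow\beta$ is a shift arc.

\tm{2} If $(y,x^\prime)\in V$, then $\alpha\rightarrow (y,x^\prime)\rightarrow\beta$ consists of two shift arcs.

\tm{3} If $(y,x^\prime)\in a$, then by~(L1) there is $\gamma\in\alpha\pi$ with second coordinate $x^\prime$, and $\gamma\rightarrow\beta$ is a shift arc.

\tm{4} If $(y,x^\prime)\in b$, then by~(L2) there is $\gamma\in\beta\pi^*$ with first coordinate $y$, and $\alpha\rightarrow\gamma$ is a shift arc.
\end{enumerate}
So the diameter is at most~$2$. Finally,
$$|V|=m(m-2p-1)=(k+p+1)(k-p)=k^2+k-p(p+1),$$
and hence the defect is equal to $p(p+1)-u$ by Eq.~\eqref{moore}.
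\end{proof}

\begin{rem2}
In each of the cases (1)--(4), the indicated walk is the only walk from $\alpha$ to $\beta$ of length at most~$2$ that uses a shift arc. Therefore the adjacency matrices $A$ of $\Gamma(\mathcal{S})$ and $P$ of $\pi$ satisfy
$$A^2+A=J+P^2+P.$$
If $p=0$, then $\Gamma(\mathcal{S})$ is a Kautz digraph.
\end{rem2}

\subsection{Unions}
The defect in Proposition~\ref{graph} does not depend on the order of the system. The next statement allows us to increase the order without changing $p$ and $u$.

\begin{prop}\label{union}
If there exist $(p,u)$-systems of orders $m_1,\ldots,m_j$, then there exists a $(p,u)$-system of order $m_1+\cdots+m_j$.
\end{prop}

\begin{proof}
Let $(\Omega_l,a_l,b_l,\pi_l)$, $l=1,\ldots,j$, be the given systems. We may assume that the sets $\Omega_l$ are pairwise disjoint. Let $\Omega$, $a$, and $b$ be the unions of all $\Omega_l$, $a_l$, and $b_l$, respectively. Then $a$ and $b$ are disjoint $(p,u)$-regular relations and $a\cup b$ is symmetric. The set $V$ is partitioned into the sets $V\cap \Omega_l^2$, which carry the lifts $\pi_l$, and the sets $\Omega_l\times \Omega_{l^\prime}$ with $l\neq l^\prime$. So it suffices to find a lift on $W=\Omega_l\times \Omega_{l^\prime}$.

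Let $g_1,\ldots,g_p$ and $h_1,\ldots,h_p$ be decompositions of $b_l$ and $a_{l^\prime}$, respectively, given by Lemma~\ref{decomp}. Define a relation $\pi$ on $W$ by
\begin{equation}\label{prodlift}
(x,y)\pi=\{(x^{g_i},y^{h_i}):~i=1,\ldots,p\}.
\end{equation}
The points $y^{h_i}$ are pairwise distinct and form the set $ya$, which gives~(L1). The in-neighbors of $(x,y)$ are the pairs $(x^{g_i^{-1}},y^{h_i^{-1}})$. Their first coordinates are pairwise distinct and form the set $xb^*$, which gives~(L2). If $i\leq u$, then the $i$-th arc leaving $(x,y)$ has an opposite arc, defined by the index $u+1-i$. If $i>u$, then it has none because $(y^{h_i},y)\notin a$. Thus, (L3) holds too.
\end{proof}

\subsection{Systems on cyclic groups}
We need two families of systems of small order.

\begin{lemm}\label{oddsys}
If $p$ is even, then there exists a $(p,p)$-system of order $2p+1$.
\end{lemm}

\begin{proof}
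Let $\Omega=\mathbb{Z}_{2p+1}$, let $a$ be the circulant graph with differences $\pm1,\ldots,\pm p/2$, and let $b$ be its complement. Both graphs are $p$-regular, and $V=\varnothing$.
\end{proof}

If $V$ is not empty, then the existence of a lift is a real restriction on $a$ and $b$. In the second family, it is ensured by a translation that interchanges $a$ and $b$.

\begin{lemm}\label{evensys}
Let $0\leq u\leq p$ and $p\geq 1$. Suppose that $p=e+f$, where $e\geq f\geq 0$ and $f\equiv u \pmod 2$. Then there exists a $(p,u)$-system of order $4e+2$.
\end{lemm}

\begin{proof}
Let $\Omega=\mathbb{Z}_{4e+2}$. Since $|\Omega|$ is even, the parity of an element of $\Omega$ is well-defined. Put
$$D_0=\{2,4,\ldots,2e\},~D_1=\{1,3,\ldots,2f-1\},~D=D_0\cup D_1.$$
The $2p$ elements of $\pm D$ are pairwise distinct and nonzero, and $\pm D_0$ is the set of all nonzero even elements of $\Omega$. Given a function $\varepsilon:\pm D\rightarrow\{0,1\}$, put
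$$a=\{(x,x+d):~x\in\Omega,~d\in \pm D,~x\equiv \varepsilon(d) \pmod 2\},$$
$$b=\{(x,x+d):~x\in\Omega,~d\in \pm D,~x\not\equiv \varepsilon(d) \pmod 2\}.$$
These relations are irreflexive and disjoint, $a\cup b$ is symmetric, and the translation $x\mapsto x+1$ maps $a$ onto $b$.

Let us choose $\varepsilon$ so that $a$, and hence also $b$, is $(p,u)$-regular. For $d\in D$, let $a_d$ be the set of all pairs from $a$ with difference $d$ or $-d$. A pair from $a$ opposite to a pair from $a_d$ must also lie in $a_d$. We use four types of choices.
\begin{enumerate}
\tm{I} $d\in D_1$, $\varepsilon(d)=0$, $\varepsilon(-d)=1$. Then $a_d$ is a perfect matching.

\tm{II} $d\in D_1$, $\varepsilon(d)=\varepsilon(-d)=i$. Then $a_d$ has no opposite pairs. A point of parity $i$ has outdegree~$2$ and indegree~$0$, and any other point has outdegree~$0$ and indegree~$2$.

\tm{III} $d\in D_0$, $\varepsilon(d)=\varepsilon(-d)=i$. Then $a_d$ is a graph in which the points of parity $i$ have degree~$2$ and the other points are isolated.

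\tm{IV} $d\in D_0$, $\varepsilon(d)=0$, $\varepsilon(-d)=1$. Then $a_d$ is a permutation without opposite pairs.
\end{enumerate}
Put $u_1=\min\{u,f\}$. As $f\equiv u \pmod 2$, both numbers $f-u_1$ and $u-u_1$ are even. Moreover, $u-u_1\leq e$ because $u\leq e+f$. Assign type~(I) to $u_1$ elements of $D_1$ and type~(II) to the other $f-u_1$ elements. Assign type~(III) to $u-u_1$ elements of $D_0$ and type~(IV) to the other ones. Within each of the types~(II) and~(III), take $i=0$ for one half of the elements and $i=1$ for the other half. Then all indegrees and outdegrees of $a$ are equal to $e+f=p$, and the graph $a\cap a^*$ is regular of degree $u_1+(u-u_1)=u$. If $u$ is odd, then $u_1\geq 1$ and hence $a\cap a^*$ has a perfect matching. Thus, $a$ and $b$ are $(p,u)$-regular.

It remains to construct a lift. The set $V$ is a disjoint union of sets
$$W_g=\{(x,x+g):~x\in\Omega\},$$
where $g$ runs over the elements outside $\pm D\cup\{0\}$. Each such $g$ is odd. So if $(x,y)\in W_g$, then $x$ and $y$ have different parities, and consequently
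$$(y,y+d)\in a~\Leftrightarrow~(x,x+d)\in b.$$
Let $\pi_g$ consist of all pairs $((x,y),(x+d,y+d))$ such that $(x,y)\in W_g$ and $(y,y+d)\in a$. By the above equivalence, the projections to the first and second coordinates are isomorphisms from the digraph $(W_g,\pi_g)$ to $(\Omega,b)$ and $(\Omega,a)$, respectively. Therefore $\pi_g$ satisfies (L1)--(L3), and the union of all $\pi_g$ is a lift on~$V$.
\end{proof}

\begin{prop}\label{allorders}
Let $p\geq 8$ and $0\leq u\leq p$. Then a $(p,u)$-system of order $m$ exists for every even $m\geq 40p+160$.
\end{prop}

\begin{proof}
Lemma~\ref{evensys} applies to every integer $e$ such that $p/2\leq e\leq p$ and $p-e\equiv u \pmod 2$. The orders $4e+2$ of the resulting systems form an arithmetic progression
\begin{equation}\label{progr}
s_0,~s_0+8,~\ldots,~s_1,
\end{equation}
where $s_0\equiv 2\pmod 4$, $s_0\leq 2p+8$, and $s_1\geq 4p-2$. Since $p\geq 8$, we have $4s_1\geq 5s_0$. Together with $m\geq 20s_0$, this yields that
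$$\frac{m}{s_0}-\frac{m}{s_1}\geq \frac{m}{5s_0}\geq 4.$$
So the interval $[m/s_1,m/s_0]$ contains four consecutive positive integers. When $j$ runs over them, $js_0$ runs over all even residues modulo~$8$. Therefore there is $j$ such that
$$js_0\leq m\leq js_1~\text{and}~m\equiv js_0\pmod 8.$$
This means that $m$ is a sum of $j$ not necessarily distinct terms of the progression~\eqref{progr}, and Proposition~\ref{union} applies.
\end{proof}

\section{Mixed graphs of bounded defect}

In this section, we put $u=r-1$. By Proposition~\ref{graph}, if $p\geq u$ and $m=r+z+p+1\geq 2p+2$, then a $(p,u)$-system of order $m$ gives a totally regular $(r,z)$-graph of diameter at most~$2$ and defect
\begin{equation}\label{defect}
p(p+1)-(r-1).
\end{equation}
In all the cases below, $p\geq 1$. So the order $(k+p+1)(k-p)$ of this graph exceeds $k+1$, and the diameter is exactly~$2$.

\begin{proof}[Proof of Theorem~\ref{main1}]
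In each case, we choose $p$ with $\max\{8,u\}\leq p\leq r+8$. Then $z\geq 40p+160$, and Proposition~\ref{allorders} provides a $(p,u)$-system of any even order which is at least~$z$.

Let $r\geq 9$ and let $z$ be even. Take $p=r-1$. Then $m=z+2r$ is even, so the required system exists. The defect~\eqref{defect} is equal to $(r-1)^2$.

Let $r\geq 9$ and let both $r$ and $z$ be odd. Take $p=r-1$ again. Now $p=u$ is even and $m=(2p+1)+(z+1)$. There is a $(p,p)$-system of order $2p+1$ by Lemma~\ref{oddsys} and one of the even order $z+1$ by Proposition~\ref{allorders}. So there is one of order $m$ by Proposition~\ref{union}. The defect is $(r-1)^2$.

Let $r\geq 9$ be even and let $z$ be odd. Take $p=r$. Then $m=z+2r+1$ is even, and the defect is $r(r+1)-(r-1)=r^2+1$.

Finally, let $r\leq 8$. Choose $p\in\{8,9\}$ so that $m=r+z+p+1$ is even. Then the defect is at most $9\cdot 10=90$.
\end{proof}

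\begin{proof}[Proof of Corollary~\ref{maincorl}]
If $z\geq 40r+480$, then $M(r,z)-N(r,z)\leq\max\{r^2+1,90\}$ by Theorem~\ref{main1}. Otherwise, $M(r,z)\leq (r+z+1)^2\leq (521r)^2$, and the required inequality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $p=r-1$ and write $z+1=(j-1)(2p+1)$, where $j\geq 2$. Then $m=z+2r=j(2p+1)$. Apply the construction of Proposition~\ref{union} to $j$ copies of the system from Lemma~\ref{oddsys}, taking translations of $\mathbb{Z}_{2p+1}$ as the permutations in Eq.~\eqref{prodlift}. Explicitly, $\Omega=\mathbb{Z}_{2p+1}\times\{1,\ldots,j\}$, the set $V$ consists of all pairs $((x,l),(y,l^\prime))$ with $l\neq l^\prime$, and $\pi$ joins such a pair to the pairs
$$((x+\eta(i+p/2),l),(y+\eta i,l^\prime)),~\text{where}~1\leq i\leq p/2~\text{and}~\eta=\pm1.$$
By Eq.~\eqref{defect}, the resulting graph has defect $(r-1)^2$. Its order is $m(m-2p-1)=(z+2r)(z+1)$.

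The wreath product $\mathbb{Z}_{2p+1}\wr\sym(j)$ acts on $\Omega$ by translating the copies of $\mathbb{Z}_{2p+1}$ independently and permuting them. The induced action on $V$ is transitive, and it preserves both the set of shift arcs and the relation~$\pi$. Thus, the graph is vertex-transitive.
\end{proof}

\section{Mixed graphs containing a line digraph}

Let $\Gamma$ satisfy the hypothesis of Theorem~\ref{main3}, and let $\delta$ be its defect. Throughout this section, we assume towards a contradiction that
$$\delta<(r-1)^2,$$
and that $z$ is sufficiently large in terms of $r$ and $c$.

From a vertex of outdegree at most $k-1$, one can reach at most $1+(k-1)+(k-1)k=k^2$ vertices in at most two steps. On the other hand, $\Gamma$ has $k^2+z+1-\delta>k^2$ vertices. So every vertex has outdegree~$k$ and lies on exactly $r$ edges. Let $R$ be the matrix from Lemma~\ref{repeat}.

We identify the vertex set of $\Gamma$ with the arc set $V$ of a digraph $(\Omega,V)$ of minimum outdegree at least $k-c$ whose line digraph is contained in $\Gamma$. The arcs of this line digraph are again called \emph{shift arcs}, and all other arcs of $\Gamma$ are called \emph{extra}. Put $m=|\Omega|$. As $m(k-c)\leq |V|\leq k^2+k$ and $k$ is large,
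\begin{equation}\label{mbound}
m\leq k+c+2.
\end{equation}
Given $y\in\Omega$, put
$$F(y)=\{w\in\Omega:~(y,w)\notin V\}~\text{and}~F^2(y)=\bigcup\limits_{w\in F(y)}F(w).$$
Then $y\in F(y)\subseteq F^2(y)$. By Eq.~\eqref{mbound}, $|F(y)|\leq f$ and $|F^2(y)|\leq f^2$, where $f=2c+2$.

\begin{lemm}\label{extra}
If $(x,y)\rightarrow(x^\prime,y^\prime)$ is an extra arc, then $y^\prime\in F(y)$.
\end{lemm}

\begin{proof}
Assume that $(y,y^\prime)\in V$. Then $(y,y^\prime)$ and $(x^\prime,y^\prime)$ are out-neighbors of $\alpha=(x,y)$. They are distinct because only the first of them is reached by a shift arc. Each of the at least $k-c$ vertices with first coordinate $y^\prime$ is an out-neighbor of both. So $R_{\alpha\beta}\geq 1$ for at least $k-c-1$ vertices $\beta$. Lemma~\ref{repeat} gives $\delta\geq k-c-1$, which is impossible for large~$z$.
\end{proof}

An edge of $\Gamma$ is said to be \emph{extra} if both of its arcs are extra. Put
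$$X=\{(x,y)\in V:~x\in F(y)\},$$
$$Y=\{(x^\prime,y^\prime)\in V:~x^\prime\in F(y)~\text{and}~y^\prime\in F^2(y)~\text{for some}~y\in\Omega\}.$$
Then $|X|\leq mf$ and $|Y|\leq mf^3$.

\begin{lemm}\label{edges}
Suppose that neither a vertex $\alpha$ nor any vertex joined to $\alpha$ by an edge lies in $X$. Then $\alpha$ lies on at least $r-1$ extra edges.
\end{lemm}

\begin{proof}
Consider an edge formed by an extra arc $(x,y)\rightarrow(x^\prime,y^\prime)$ and an opposite shift arc. Then $y^\prime=x$, and hence $(x,y)\in X$ by Lemma~\ref{extra}. So no edge at $\alpha$ is of this kind. An edge formed by two shift arcs joins some $(x,y)$ to $(y,x)$, so there is at most one such edge at~$\alpha$. All other edges at $\alpha$ are extra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The edges of $\Gamma$ form an $r$-regular graph. In this graph, at most $(r^2+1)m(f+f^3)$ vertices are at distance at most~$2$ from $X\cup Y$. By Eq.~\eqref{mbound}, this number is at most linear in~$k$, whereas $|V|>k^2$. So there is a vertex $\alpha=(x,y)$ at distance greater than~$2$ from $X\cup Y$ in this graph.

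Lemma~\ref{edges} applies to $\alpha$ and to every vertex joined to $\alpha$ by an edge. Therefore there are at least
$$(r-1)+(r-1)(r-2)=(r-1)^2$$
paths that start at $\alpha$ and consist of one or two extra edges. Let $\beta=(x^\prime,y^\prime)\neq\alpha$ be the end of such a path. Lemma~\ref{extra} implies that $y^\prime\in F^2(y)$. Since $\beta\notin Y$, we conclude that $x^\prime\notin F(y)$. So $(y,x^\prime)\in V$, and
$$\alpha\rightarrow(y,x^\prime)\rightarrow\beta$$
is a walk of two shift arcs, which differs from all the above paths. This shows that $R_{\alpha\beta}$ is at least the number of the above paths ending at $\beta$. Summing over $\beta$ and using Lemma~\ref{repeat}, we obtain $\delta\geq(r-1)^2$, a contradiction.
\end{proof}

The graph $\Gamma(\mathcal{S})$ of a $(p,u)$-system contains the line digraph of a digraph of outdegree $k-p$. So Theorem~\ref{main3} and the proofs of Theorems~\ref{main1} and~\ref{main2} give the following exact statement.

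\begin{corl}
Let $r\geq 3$ and $c\geq r-1$ be fixed, and let $z$ be sufficiently large. Suppose that $r$ and $z$ satisfy the hypothesis of Theorem~\ref{main1}\,$(1)$ or of Theorem~\ref{main2}. Then the largest order of a graph $\Gamma$ as in Theorem~\ref{main3} is equal to $(z+1)(z+2r)$.
\end{corl}

We do not know whether the hypothesis on the line digraph can be removed from Theorem~\ref{main3}. If it can, then for every fixed $r\geq 2$ there are only finitely many DSRGs with parameters $(v,k,r,0,1)$.

\begin{ques}
Given $r\geq 2$, is it true that $M(r,z)-N(r,z)\geq (r-1)^2$ for all sufficiently large~$z$?
\end{ques}

\end{document}
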